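# Masked Quantum Random Access Codes with Optimal Advantage and Loss Tolerance for a Given Number of Settings

Claude

*Autonomous unpublished manuscript*

## Abstract

Early quantum networks will mostly prepare and measure laser pulses, so it matters how much advantage a receiver with few measurement settings can extract. The two-setting quantum random access codes (QRACs) recently realised with weak coherent pulses exceed the classical success probability by at most 1/8. We introduce masked QRACs, which need only binary phase modulation and product mutually unbiased bases. With $n\ge3$ settings they succeed with certainty, while the classical success probability tends to $2/n$. We prove that the advantage $1-2/n$ and the critical visibility or efficiency $2/n$ are optimal over all prepare-and-measure tasks, in the limit where the classical sender is granted a large but dimension-independent number of extra bits. We also determine the worst-case cost of replacing $m$ qubits by bits at small constant error: $m+O(1)$ for two settings and $3m/2+O(1)$ for three. For laser pulses, the advantage holds with all multiphoton and no-click events counted. All results are analytical.

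## I. Introduction

Prepare-and-measure links form one of the first stages of a quantum internet [1], and QRACs [2–4] are a standard test of such links. Ribezzo *et al.* [5] implemented the (2,2) and (2,4) QRACs with attenuated laser pulses in a fibre that also carried classical light. Their scheme is based on product mutually unbiased bases (MUBs), which allocate measurement incompatibility optimally among subsystems [6]. In the time basis of the (2,4) code they observed an advantage matching the ideal value 1/8.

That approach has three limits. No $(2,d)$ code has an advantage above 1/8, and none works below visibility $1/\sqrt2$ [7]. In addition, the success probabilities of Ref. [5] refer to detected events and treat multiphoton emission as negligible.

Other work has gone further in several directions:

- General bounds on QRACs are given in Ref. [8]. Lossy dimension witnesses and photon-number constraints are studied in Refs. [9, 10].
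- Hidden matching gives an exponential separation [11] and has coherent-state versions [12, 13].
- Bernal and Tavakoli [14] obtain an exponential separation at any fixed visibility and efficiency, with a receiver that measures in Haar-random bases.
- With three settings, Zambrini Cruzeiro [15] found a perfect qutrit game whose classical score is 20/21 of the quantum one.

The exponential separations need an unbounded number of settings. For a fixed number, the reference point is the Frenkel–Weiner theorem [16]: one setting gives no advantage. To our knowledge, the optimum for $n\ge2$ settings was not known.

We address this question by letting Bob report the requested symbol under a mask. Three settings and 16 time bins already give an advantage of 1/6. We then prove converse bounds for every task and every quantum code, and extend the advantage to laser pulses without post-selection.

Several ingredients are known. MUBs built from lines appear in Ref. [17], and quadratic phase states in Refs. [18, 19]. Quadratic forms that become linear on a subspace underlie the hidden linear function problem [20]. Choosing from a shared list of samples is a standard compression method [21]. The new elements are the code, its classical value, and the simulation bounds for two and three measurements.

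## II. Theoretical background

### A. Decoding tasks

Alice receives a random input $x$. Bob receives an independent, uniformly random setting $j$ out of $n$ and gives an answer $b$. All sets are finite, and the payoff is $f_j(x,b)\in[0,1]$. A quantum code of dimension $D$ consists of states $\rho_x$ and POVMs $M_j$ on $\mathbb C^D$, and earns

$$P_Q=\frac1n\sum_j\mathbb E_x\sum_b f_j(x,b)\,\mathrm{Tr}[\rho_xM_j(b)].$$

Let $P_C(L)$ be the best payoff with $L$ classical messages and shared randomness. By linearity, a deterministic code attains it. Such a code is a list of $L$ rows, each containing one answer per setting, and Alice names the best row. The advantage is $\delta A=P_Q-P_C(D)$.

A code runs at *visibility* $v$ if, with probability $1-v$, Bob's answer is replaced by one drawn from a distribution independent of $x$. This covers depolarising noise, loss, or both, since "no click" may be one of the answers. The classical competitor always has a perfect channel.

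### B. Incompatibility and its allocation

Measurements are compatible if they are marginals of one POVM. Frenkel and Weiner [16] proved that the statistics of one POVM on $\mathbb C^D$ can be reproduced exactly with $D$ classical messages and shared randomness. Hence $\delta A>0$ certifies incompatibility.

Ref. [5] rates a pair of measurements on a bipartite system by *proportional fairness*. This is the sum of the logarithms of the pair's two-symbol QRAC advantages on the whole system and on each part. Product MUBs maximise every term.

### C. Quantum random access codes

In an ordinary QRAC, $x=(x_1,\dots,x_n)$ and Bob must output $x_j$. For two uniform symbols and $D=d$, the optimal values are $\frac12(1+d^{-1/2})$ and $\frac12(1+d^{-1})$ [3, 4]. Thus $\delta A\le1/8$, with equality at $d=4$.

Known results also give $\delta A\le1/4$ for every ordinary QRAC, whatever $n$, $D$ and the input distribution. The $j$-th marginal of the pretty good measurement for $x$ is the pretty good measurement for $x_j$ (see Ref. [22]). Its success probability is at least the square of the optimal one [23]. Convexity and Ref. [16] then give $P_C(D)\ge P_Q^2$. Going past 1/4 therefore requires a more general task.

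## III. Methodology

Let $\mathbb F$ be the field with $q=2^\ell$ elements, and let $\chi(a)=(-1)^{\mathrm{tr}\,a}$, where tr is the trace to $\mathbb F_2$. Squaring is an additive bijection of $\mathbb F$, and

$$\chi(a+b)=\chi(a)\chi(b),\qquad \chi(a^2)=\chi(a),\qquad \sum_{\lambda\in\mathbb F}\chi(\lambda a)=q\,\delta_{a,0}.$$

Alice's input is a uniform triple $(\alpha,\beta,\gamma)\in\mathbb F^3$. It defines the symbols

$$x_\tau=\alpha+\beta\tau+\gamma\tau^2\quad(\tau\in\mathbb F),\qquad x_\infty=\gamma .$$

Bob's settings are any $n$ values of $\tau\in\mathbb F\cup\{\infty\}$, with $3\le n\le q+1$. He answers with a pair $(z,y)\in\mathbb F^2$ and wins if

$$y=x_\tau+z\beta^2. \tag{1}$$

We call this the *masked QRAC*. Choosing $z=0$ amounts to answering an ordinary random access query. For $n=3$ we take $\tau=0,1,\infty$, so that Alice holds three independent symbols and $\beta$ is their sum.

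The quantum code has dimension $D=q^2$. Alice sends

$$|\psi\rangle=\frac1q\sum_{u_1,u_2\in\mathbb F}\chi(\alpha u_1+\gamma u_2+\beta^2u_1u_2)\,|u_1,u_2\rangle, \tag{2}$$

and Bob measures in one of the orthonormal bases

$$|z,y\rangle_\tau=\frac1{\sqrt q}\sum_\lambda\chi(\lambda y)\,|\lambda,z+\tau^2\lambda\rangle,\qquad |z,y\rangle_\infty=\frac1{\sqrt q}\sum_\lambda\chi(\lambda y)\,|z,\lambda\rangle. \tag{3}$$

Each basis vector is supported on a line of $\mathbb F^2$. Lines with different directions meet in exactly one point, so the bases are mutually unbiased.

## IV. Proposed set-up

The state (2) is a train of $D$ pulses of equal intensity with phases $0$ or $\pi$. Alice attenuates it to mean photon number $\mu$ and randomises its global phase. Each basis in Eq. (3) is a Hadamard transform along parallel lines, which takes $\ell$ layers of balanced two-mode couplers. Bob chooses the basis actively and monitors the output modes with threshold detectors. He reports a uniformly chosen mode among those that click, and guesses if none does.

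Let $\eta$ be the total efficiency. We model Raman noise and dark counts as additional counts, independent of the signal, with total mean $\nu$ per train.

The train contains $k$ photons with probability $p_k=e^{-\mu}\mu^k/k!$. The $k$-photon space has dimension $D_k=\binom{D+k-1}{k}\le D^k$. We therefore compare with

$$P_C^\mu=\sum_kp_k\,P_C(D_k). \tag{4}$$

This competitor knows $k$ and uses the whole $k$-photon space without loss. By Ref. [16], applied for each $k$, Eq. (4) also bounds every compatible receiver. The only assumption is that, for each input and each value of the shared randomness, the source emits a phase-randomised $D$-mode state with these photon statistics.

## V. Results

### A. The masked QRAC

**Result 1.** *The code (2)–(3) has $P_Q=1$, whereas*

$$P_C(L)\le\frac2n+\frac1n\binom n3\frac{2L}{q^3}. \tag{5}$$

*For $n=3$ and $L=Kq^2$ with integer $1\le K\le q/2$, equality holds. In particular, $\delta A=\frac13(1-2/q)$ for three settings.*

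*Proof.* On the line $(\lambda,z+\tau^2\lambda)$, the only quadratic term in the phase of (2) is $\chi(\beta^2\tau^2\lambda^2)=\chi(\beta\tau\lambda)$. The phase therefore equals $\chi(\gamma z)\,\chi(\lambda[x_\tau+z\beta^2])$. Summing over $\lambda$ shows that ${}_\tau\langle z,y|\psi\rangle$ vanishes unless (1) holds. On the line $(z,\lambda)$ the phase is $\chi(\alpha z)\,\chi(\lambda[x_\infty+z\beta^2])$, with the same conclusion. Hence $P_Q=1$.

Now fix three settings $\tau_i$ and three answers $(z_i,y_i)$. The symbols $x_{\tau_i}$ determine the input linearly, by polynomial interpolation. So $\beta=\sum_ic_ix_{\tau_i}$ for some constants $c_i$. If all three answers win, then

$$\beta=\sum_ic_iy_i+\Big(\sum_ic_iz_i\Big)\beta^2 .$$

This equation has at most two roots. Each root fixes the $x_{\tau_i}$ through (1), and hence the input. So three fixed answers win together on at most two of the $q^3$ inputs.

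Let $s$ be the number of winning answers in the row Alice names. Summing over rows and triples of settings gives $\mathbb E\binom s3\le 2L\binom n3/q^3$. Since $s\le2+\binom s3$, Eq. (5) follows.

For equality, fix $K$ disjoint pairs $\{b_i,b_i+1\}\subset\mathbb F$. Alice sends $\alpha$, $\gamma$ and an index $i$. Bob answers $(0,\alpha)$ for $\tau=0$ and $(0,\gamma)$ for $\tau=\infty$, and both answers win. For $\tau=1$ he answers $(1,\alpha+\gamma+b_i+b_i^2)$, which wins exactly when $\beta\in\{b_i,b_i+1\}$. The payoff is $\frac23+\frac{2K}{3q}$. ∎

A uniformly random answer wins with probability $1/q$. The three-setting code therefore keeps its advantage under depolarising noise exactly when $v>(2q-1)/(3q-3)$. Table I compares it with the codes of Ref. [5].

**Table I.** Ideal performance. The last row is the limit $q\to\infty$ at fixed $n$.

| Code | Settings | Time bins | $P_Q$ | $P_C(D)$ | $\delta A$ | Critical $v$ |
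|---|---|---|---|---|---|---|
| QRAC(2,2) | 2 | 2 | 0.854 | 3/4 | 0.104 | 0.707 |
| QRAC(2,4) | 2 | 4 | 3/4 | 5/8 | 1/8 | 0.750 |
| Masked, $q=4$ | 3 | 16 | 1 | 5/6 | 1/6 | 0.778 |
| Masked, $q=8$ | 3 | 64 | 1 | 3/4 | 1/4 | 0.714 |
| Masked, $q=16$ | 3 | 256 | 1 | 17/24 | 7/24 | 0.689 |
| Masked | $n$ | $q^2$ | 1 | $2/n$ | $1-2/n$ | $2/n$ |

### B. Optimality of the advantage and of the threshold

Let $\mathcal A_n(K)$ be the supremum of $P_Q-P_C(KD)$ over all $n$-setting tasks, all dimensions $D$ and all quantum codes. Here the classical sender has $\log_2K$ extra bits.

**Result 2.** *Let $n\ge2$, $n'=\lfloor n/2\rfloor$, and let $K\ge1$ be an integer.*

*(a) At visibility $v\le2/n$, every quantum code for every task earns at most $P_C(KD)+\frac v2\sqrt{\pi/K}$.*

*(b) The optimal advantage satisfies*

$$1-\frac2n\le\mathcal A_n(K)\le1-\frac2n+\frac1n\sqrt{\frac\pi K},\qquad \mathcal A_n(1)\le1-\frac2n+\frac2n\,e^{-(n'-1)^2/n'} .$$

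Conversely, at any $v>2/n$ the masked code beats every classical code with $L=o(D^{3/2})$ messages by at least $v-2/n-o(1)$, by Eq. (5). So $2/n$ is the exact threshold for an advantage that survives any constant number of extra bits.

*Proof.* We first treat two POVMs $A$ and $B$. Define the probability distribution

$$w(a,b)=\mathrm{Tr}(A_aB_b)/D,$$

which does not depend on the state. Fix a state and payoffs $f(a),g(b)\in[0,1]$. Write $\langle\cdot\rangle$ for quantum expectations and set $\Delta=2-\langle f\rangle-\langle g\rangle$. We claim that for every $\theta>\Delta$,

$$w\{f+g\ge2-\theta\}\ge\frac{(1-\Delta/\theta)^2}{D}. \tag{6}$$

For $r\in[0,\theta]$, let $S=\{a:1-f(a)\le r\}$ and $T=\{b:1-g(b)\le\theta-r\}$. Let $A_S$ and $B_T$ be the corresponding sums of effects. Averaged over $r$, the quantity $\langle\mathbb 1-A_S\rangle+\langle\mathbb 1-B_T\rangle$ is at most $\Delta/\theta$. So $\|A_S+B_T\|\ge2-\Delta/\theta$ for some $r$.

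Kittaneh's inequality [24] states that $\|X+Y\|\le\max(\|X\|,\|Y\|)+\|X^{1/2}Y^{1/2}\|$ for $X,Y\ge0$. Also $\|X^{1/2}Y^{1/2}\|^2\le\mathrm{Tr}(XY)$. Hence $\mathrm{Tr}(A_SB_T)\ge(1-\Delta/\theta)^2$. Since $f+g\ge2-\theta$ on $S\times T$, this proves (6).

Let the parties share $KD$ independent samples from $w$, and let Alice name the best one. For $\Delta<\theta\le2$, its value is below $2-\theta$ with probability at most $e^{-K(1-\Delta/\theta)^2}\le e^{-K(\theta-\Delta)^2/4}$. Integrating over $\theta$ gives

$$\mathbb E\max(f+g)\ge\langle f\rangle+\langle g\rangle-\sqrt{\pi/K}. \tag{7}$$

For (a), the parties apply this procedure, with probability $nv/2$, to a uniformly random pair of settings. Bob answers every setting that is not simulated from the noise distribution. Each setting is then simulated with probability $v$, and by (7) the lost payoff is at most $\frac v2\sqrt{\pi/K}$.

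For (b), the lower bound is trivial when $n=2$ and otherwise follows from (5) as $q\to\infty$. Taking $v=2/n$ in (a) gives $P_C(KD)\ge\frac2nP_Q-\frac1n\sqrt{\pi/K}$, which yields the first upper bound.

For the second, fix $n'$ disjoint pairs of settings. Fill each of $D$ rows with an independent sample for each pair. Fix $x$ and write its quantum payoff as $1-\Delta/n$. If $\Delta\ge2$, the advantage on this input is at most $1-2/n$.

Otherwise take $\theta\in(\Delta,2)$. The deficits $\Delta_i$ of the pairs sum to at most $\Delta$. By (6) and the Cauchy–Schwarz inequality, the probability that no pair in any row reaches $2-\theta$ is at most

$$\exp\Big[-\sum_i(1-\Delta_i/\theta)^2\Big]\le e^{-(n'-1)^2/n'}=:\epsilon .$$

Letting $\theta\downarrow\Delta$, the classical payoff on this input is at least $(2-\Delta-2\epsilon)/n$. Subtracting and averaging over $x$ completes the proof. ∎

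### C. The classical cost of three settings

For $n=2$, Result 2 shows that $\log_2D+O(\log(1/\epsilon))$ bits match any quantum code to within $\epsilon$. For $n=3$, Eq. (5) shows that matching the masked code to within $\epsilon$ requires $L\ge\frac12(1-3\epsilon)D^{3/2}$. No three-setting code has a larger exponent.

**Result 3.** *For every three-setting task, every quantum code of dimension $D$ and every integer $N\ge2$,*

$$L\ge360\,N^2(\ln N)\,D^{3/2}\quad\Longrightarrow\quad P_C(L)\ge P_Q-3/N .$$

*Proof.* Call the POVMs $A,B,C$ and discard zero effects. Let $w=(w_1+w_2)/2$, where

$$w_1(a,b,c)=\frac{\mathrm{Tr}(A_aC_c)\,\mathrm{Tr}B_b}{D^2},\qquad w_2(a,b,c)=\frac{\mathrm{Tr}(A_aB_b)\,\mathrm{Tr}(B_bC_c)}{D\,\mathrm{Tr}B_b}.$$

Both are probability distributions that do not depend on the state. Fix an input, with payoffs $f(a),g(b),h(c)$, and put $\Lambda=\langle f\rangle+\langle g\rangle+\langle h\rangle$. We will show that

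$$w\{f+g+h\ge\Lambda-4/N\}\ge\frac1{360N^2D^{3/2}}. \tag{8}$$

A list of $L$ samples then misses this set with probability at most $1/N$. The payoff lost is at most $4/(3N)+1/N\le3/N$, as required.

Round the payoffs to the integers $F=\lfloor Nf\rfloor$, $G=\lfloor Ng\rfloor$ and $H=\lfloor Nh\rfloor$. Put $r=\lfloor N\Lambda\rfloor-4$. If $r<0$, then (8) is trivial, so assume $r\ge0$. The set $\Omega=\{F+G+H>r\}$ is contained in the set in (8), so it suffices to bound $w(\Omega)$.

Let $m$ be the largest integer with $\sum_{G(b)\ge m}\mathrm{Tr}B_b\ge\sqrt D$. Then $0\le m\le N$ and $\sum_{G(b)>m}\mathrm{Tr}B_b<\sqrt D$. Consider the polynomial

$$\Phi(\zeta)=\Big\langle\Big(\sum_a\zeta^{F(a)}A_a\Big)\Big(\sum_b\zeta^{\max(G(b),m)}B_b\Big)\Big(\sum_c\zeta^{H(c)}C_c\Big)\Big\rangle .$$

Its degree is at most $3N$. For $|\zeta|=1$, each factor is a contraction by the Cauchy–Schwarz inequality, so $|\Phi(\zeta)|\le1$. At $\zeta=1$ each factor is the identity, so $\Phi'(1)\ge N\Lambda-3\ge r+1$.

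Let $\delta$ be the sum of the moduli of the coefficients of $\Phi$ in degrees above $r$. The truncation of $\Phi$ to degree $r$ is bounded by $1+\delta$ on the unit circle. Bernstein's inequality [25] states that $|P'|\le r\max|P|$ on that circle for any polynomial $P$ of degree at most $r$. Therefore $r+1\le r(1+\delta)+3N\delta$, and since $r\le3N$,

$$\delta\ge\frac1{6N}. \tag{9}$$

The middle factor of $\Phi$ equals $\zeta^m\mathbb 1+\sum_{G(b)>m}(\zeta^{G(b)}-\zeta^m)B_b$. Expanding gives $\delta\le\Sigma_1+2\Sigma_2$, with

$$\Sigma_1=\sum_{F(a)+m+H(c)>r}|\langle A_aC_c\rangle|,\qquad\Sigma_2=\sum_{(a,b,c)\in\Omega,\ G(b)>m}|\langle A_aB_bC_c\rangle| .$$

Splitting each effect into two square roots and using $\|X^{1/2}Y^{1/2}\|^2\le\mathrm{Tr}(XY)$, we have

$$|\langle A_aC_c\rangle|^2\le\langle A_a\rangle\langle C_c\rangle\,\mathrm{Tr}(A_aC_c),$$

$$|\langle A_aB_bC_c\rangle|^2\le\langle A_a\rangle\langle C_c\rangle\,\mathrm{Tr}(A_aB_b)\,\mathrm{Tr}(B_bC_c).$$

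Every pair $(a,c)$ in $\Sigma_1$, combined with any $b$ such that $G(b)\ge m$, lies in $\Omega$. The Cauchy–Schwarz inequality and the two properties of $m$ now give

$$\Sigma_1^2\le\sum_{F(a)+m+H(c)>r}\mathrm{Tr}(A_aC_c)\le D^{3/2}w_1(\Omega),$$

$$\Sigma_2^2\le\Big(\sum_{G(b)>m}\mathrm{Tr}B_b\Big)\,D\,w_2(\Omega)\le D^{3/2}w_2(\Omega).$$

Thus $\delta^2\le5(\Sigma_1^2+\Sigma_2^2)\le10D^{3/2}w(\Omega)$. Together with (9), this proves (8). ∎

### D. Allocation of incompatibility

The larger advantage keeps the optimal allocation of Ref. [5]. Let $q=q_0^{\,r}$, where $q_0\ge n-1$ is a power of two, and choose the settings in $\mathbb F_{q_0}\cup\{\infty\}$. Expand $u_1,u_2,\lambda,z$ in a basis of $\mathbb F$ over $\mathbb F_{q_0}$, and expand $y$ in the trace-dual basis.

The character $\chi(\lambda y)$ then factorises over the $r$ coordinates, and multiplication by $\tau^2$ acts on each coordinate separately. Each basis in (3) is therefore the $r$-th tensor power of the corresponding basis for $q_0$.

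Every pair of decoders is thus a pair of product MUBs, and it maximises proportional fairness for every bipartition of the factors. Moreover, any $r'$ factors on their own carry the decoders of the masked code with $q_0^{\,r'}$ in place of $q$. For $n=3$ and $q_0=2$ the factors are ququarts, and every group of $r'$ of them supports the advantage $\frac13(1-2^{1-r'})$. This exceeds 1/8 for all $r'\ge2$.

### E. Weak coherent pulses

Let $P^\mu$ be the success probability of the set-up in Sec. IV, averaged over all emitted trains.

**Result 4.** *(a) For $n=3$ and $\nu=0$,*

$$P^\mu-P_C^\mu=e^{-\mu}\Big[\mu\,\frac{q-2}{3q}-\frac{q-1}{q}\big(e^{(1-\eta)\mu}-1\big)\Big].$$

*(b) If $n\ge3$ and $0<\mu<\eta/(1+\nu)-2/n$, then $P^\mu>P_C^\mu$ for all sufficiently large $q$.*

*(c) For every $\mu>0$, $\eta>0$ and finite $\nu$, a generalised masked code has $P^\mu>P_C^\mu$.*

For example, with 256 time bins and $\mu=0.2$, part (a) gives an advantage whenever $\eta\ge0.70$.

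*Proof.* Linear optics sends all the signal light into winning modes. At least one signal photon is detected with probability $1-e^{-\eta\mu}$. Given this and $Z$ background counts, Bob wins with probability at least $1/(1+Z)$. Jensen's inequality gives

$$P^\mu\ge\frac{1-e^{-\eta\mu}}{1+\nu}. \tag{10}$$

(a) Without background, and counting Bob's guesses, $P^\mu=1-(1-1/q)e^{-\eta\mu}$. A fixed answer wins with probability $1/q$, so $P_C(1)=1/q$. By Result 1, $P_C(D)=\frac23(1+1/q)$. Also $P_C(D_k)=1$ for $k\ge2$, because $D_k\ge q^3/2$. Substituting in (4) gives the formula.

(b) Use (5) together with $p_1\le\mu$ and $\sum_{k\ge2}p_k\le\mu^2/2$. As $q\to\infty$, this gives $P_C^\mu\le2\mu/n+\mu^2/2+o(1)$. The bound (10) is at least $\eta\mu/(1+\nu)-\mu^2/2$. The difference is at least $\mu[\eta/(1+\nu)-2/n-\mu]-o(1)$, which is positive for large $q$.

(c) We use $t\ge2$ variables in place of two. Alice holds a uniformly random quadratic form $Q$ on $\mathbb F^t$, which has $R=t(t+1)/2$ coefficients. She sends $q^{-t/2}\sum_{\mathbf u}\chi(Q(\mathbf u))|\mathbf u\rangle$, so $D=q^t$.

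Setting $j$ has a direction $\mathbf v_j$, and a base point $\mathbf u$ is fixed on each line parallel to it. Bob measures in the basis $q^{-1/2}\sum_\lambda\chi(\lambda y)|\mathbf u+\lambda\mathbf v_j\rangle$. Write $Q(\mathbf u+\lambda\mathbf v)=Q(\mathbf u)+\lambda Q'(\mathbf u,\mathbf v)+\lambda^2Q(\mathbf v)$. As in Result 1, the outcome $(\mathbf u,y)$ always satisfies

$$Q(\mathbf v_j)=y^2+Q'(\mathbf u,\mathbf v_j)^2. \tag{11}$$

We take (11) as the winning condition, so (10) still holds.

For $q>2^n$, the directions can be chosen so that any $s\le R$ of the functionals $Q\mapsto Q(\mathbf v_j)$ are linearly independent. Indeed, for each set of fewer than $R$ earlier directions, pick a nonzero form vanishing on them. There are at most $2^{n-1}$ such forms, and each vanishes on at most a fraction $2/q$ of $\mathbb F^t$. The next direction can avoid all their zeros.

Now fix answers to $s\le R$ settings. Take the values $\xi_j=Q(\mathbf v_j)$ as $s$ of the linear coordinates of $Q$, and fix the other coordinates. The conditions (11) become $\xi=e+\Gamma\xi^{(2)}$ for a constant vector $e$ and a constant matrix $\Gamma$, where $\xi^{(2)}$ is the entrywise square. Differences of solutions lie in the $\mathbb F_2$-space $V=\{\xi\in\mathbb F^s:\xi=\Gamma\xi^{(2)}\}$.

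A standard argument shows that $\mathbb F_2$-independent vectors in $V$ are $\mathbb F$-independent. Suppose not, and take a shortest relation $\sum_i\kappa_i\xi^i=0$, normalised so that $\kappa_1=1$. Squaring entrywise and applying $\Gamma$ gives $\sum_i\kappa_i^2\xi^i=0$. Subtracting and using minimality forces every $\kappa_i\in\mathbb F_2$, a contradiction. Hence $|V|\le2^s$, and the $s$ answers win together with probability at most $(2/q)^s$.

For $k\le t/2$, put $s=tk+1\le R$. Among $D_k\le q^{tk}$ rows, some row has at least $s$ winning answers with probability at most $q^{tk}\binom ns(2/q)^s\le3^n/q$. So $P_C(D_k)\le tk/n+3^n/q$, and

$$P_C^\mu\le\frac{t\mu}n+\sum_{k>t/2}p_k+\frac{3^n}q .$$

Choosing first $t$, then $n$, then $q$ makes this smaller than the positive constant in (10). ∎

## VI. Discussion

Masked QRACs raise the advantage available from laser-compatible states and product MUBs from 1/8 to 1/3 with one more setting, and to $1-2/n$ with $n$ settings, as the dimension grows. The converse bounds show that these values are essentially optimal. Two settings can save only a bounded number of bits at fixed error. Three settings can save one third of the message length, and no more to leading order.

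The gains have costs. The task admits several correct answers, which Sec. II C shows is necessary for an advantage above 1/4. The codes also use more time bins than those of Ref. [5]. The noise guarantee concerns the total background per train, which grows with $D$ if the background per bin is fixed. Part (c) of Result 4 is an existence statement, and its dimensions are far beyond practice.

Some of this cost cannot be avoided. At the overall efficiency of about 2% in Ref. [5], Result 2 implies that a single-photon code needs more than 100 settings for an advantage that survives both the counting of all losses and any constant number of extra classical bits.

Two questions remain open. For small $n$ and no extra bits, our bounds do not determine $\mathcal A_n(1)$. For $n\ge4$, splitting the settings into pairs and at most one triple shows that $O(D^{n/2})$ messages suffice at fixed $n$ and fixed error, but we do not know whether this exponent is attained. Experimentally, the natural first target is the three-setting code on 16 time bins.
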